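\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Property (T) and the solvable radical]{Property (T) and the solvable radical of linear groups over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Property (T), relative property (T), Haagerup property, linear groups}

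\begin{abstract}
Let $G$ be a finitely generated linear group over a commutative ring and $N$ a solvable normal subgroup. We prove that $G$ has property $(T)$ if and only if $G/N$ has property $(T)$ and $H^1(G,V)=0$ for all finite-dimensional unitary representations $V$. We also prove that either $G$ acts on $N$ through a virtually solvable group, or $N$ has an infinite subset with relative property $(T)$. Finally, we show that relative property $(T)$ for a finitely generated module over a finitely generated commutative ring, of any Krull dimension, is decided by its specializations to local fields.
\end{abstract}

\maketitle

\section{Introduction}

Property $(T)$ is now known for many groups defined over finitely generated rings, including elementary and Steinberg groups \cite{EJ,EJK} and a large class of Kac-Moody groups \cite{ER}. The proofs rest on relative property $(T)$ for certain semidirect products $\Gamma\ltimes M$, where $M$ is a module over the ring. This input has been verified one module at a time, by cutting the dual group of $M$ into explicit pieces. This was done for the standard module of $\SL_2$ in \cite{Bu,Sh1,Ka}, for symmetric matrices in \cite{Ne}, and for a module of rank four in Zhang's appendix to \cite{ER}.

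Over local fields of characteristic zero no such computations are needed, since the effect of the radical of an algebraic group on property $(T)$ and on the Haagerup property is completely understood \cite{Wa,CCJJV,Co2}. Those results pass to lattices. A finitely generated linear group, however, is rarely a lattice, and if its ring of entries has Krull dimension at least $2$, there is no evident locally compact group to compare it with.

The goal of this paper is to determine the effect of the radical for all finitely generated linear groups. Our first theorem reduces property $(T)$ to the semisimple case.

\begin{Theorem}\label{thm:T}
Let $R$ be a commutative ring, $G$ a finitely generated subgroup of $\GL_n(R)$ and $N$ a solvable normal subgroup of $G$. Then $G$ has property $(T)$ if and only if
\begin{itemize}
\item[(i)] $G/N$ has property $(T)$, and
\item[(ii)] $H^1(G,V)=0$ for every finite-dimensional unitary representation $V$ of $G$.
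\end{itemize}
If $R$ has positive characteristic and $N$ consists of unipotent matrices, then (i) implies (ii).
\end{Theorem}

For instance, in positive characteristic $G$ has property $(T)$ as soon as its reduction modulo the nilradical of $R$ does.

Our second theorem is a local-global principle for relative property $(T)$. It makes no assumption on $\Gamma$ beyond finite generation.

\begin{Theorem}\label{thm:rel}
Let $R$ be a finitely generated commutative ring, $M$ a finitely generated $R$-module and $\Gamma$ a finitely generated group acting on $M$ by $R$-linear automorphisms. The following are equivalent:
\begin{itemize}
\item[(a)] the pair $(\Gamma\ltimes M,M)$ has relative property $(T)$;
\item[(b)] for every local field $k$ and every homomorphism $R\to k$ with unbounded image, there is no $\Gamma$-invariant probability measure on the projective space of $\Hom_R(M,k)$.
\end{itemize}
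\end{Theorem}

Condition (b) goes back to Burger \cite[Proposition~7]{Bu}. It was known to be sufficient in settings where $M$ is a lattice in a finite product of vector spaces over local fields; see also \cite{Va,Fe,Ra}. For general abelian groups $M$ there is a criterion in terms of measures on the dual group \cite{CT,Io}, and Theorem~\ref{thm:rel} turns it into a finite-dimensional one.

As a consequence we can treat all representations of all Chevalley groups at once. Let $\mathbb G$ be a simply connected semisimple Chevalley group scheme and $\mathbb E(R)$ the elementary subgroup of $\mathbb G(R)$. Let $V$ be a $\mathbb G$-module which is finitely generated over $\Z$. Write the action of the root elements as $x_\alpha(t)=\sum_{j\ge0} t^je_\alpha^{(j)}$, and let $V_{\mathbb G}=V/\sum_{\alpha,\,j\geq1}e_\alpha^{(j)}V$ be the module of coinvariants.

\begin{Corollary}\label{cor:chev}
Let $R$ be a finitely generated commutative ring and $V_R=V\otimes R$. The pair $(\mathbb E(R)\ltimes V_R,V_R)$ has relative property $(T)$ if and only if $V_{\mathbb G}\otimes R$ is finite.
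\end{Corollary}

The $\SL_2$-modules of rank $n\geq2$ given by explicit matrices in the appendix to \cite{ER} are the divided powers of $\Z^2$. They have no coinvariants, so the result proved there for $n\le4$ holds for all $n$. The integral form matters: the symmetric square of $\Z^2$ has coinvariants $\Z/2\Z$, so for it relative property $(T)$ fails over $\Z[t]$.

When relative property $(T)$ fails for the whole radical, it usually survives on an infinite subset. This is our third theorem.

\begin{Theorem}\label{thm:alt}
Let $G$ and $N$ be as in Theorem~\ref{thm:T}. Then $G/C_G(N)$ is virtually solvable, or there is an infinite subset $X\subseteq N$ such that $(G,X)$ has relative property $(T)$.
\end{Theorem}

\begin{Corollary}\label{cor:haag}
Let $G=\Gamma\ltimes N$ be a finitely generated linear group over a commutative ring, with $N$ solvable. Then $G$ has the Haagerup property if and only if $\Gamma$ has the Haagerup property and $\Gamma/C_\Gamma(N)$ is virtually solvable.
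\end{Corollary}

Necessity is immediate from Theorem~\ref{thm:alt}. For sufficiency, embed $G$ in the direct product of $\Gamma$ and the amenable group $(\Gamma/C_\Gamma(N))\ltimes N$. Linearity cannot be dropped, since $\Z\wr F_2$ has the Haagerup property \cite{CSV}. The closest earlier results concern Lie and algebraic groups and their arithmetic subgroups \cite{CCJJV,Co1,Co2}. We do not address which linear groups with trivial solvable radical have either property.

Theorem~\ref{thm:T} is proved by comparing two growth rates. An invariant measure for a Kazhdan group expands sets exponentially, while a linear module grows polynomially. For the other two theorems we attach to each character of $M$ a seminorm on $M$, and then use the extreme point argument of Choquet and Deny \cite{CD} to make these seminorms homogeneous for an absolute value on $R$. The use of valuations to study finitely generated modules is in the spirit of \cite{BG}. Theorem~\ref{thm:alt} also relies on Thom's almost laws for unitary groups \cite{Th}, which were used in a related way in \cite{CHL}.

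\vskip .1cm
{\bf Organization:} In \S~2 we collect facts about linear groups, and in \S~3 facts about property $(T)$. Theorem~\ref{thm:T} is proved in \S~4. In \S~5 we establish the main technical result on seminorms, and in \S~6 we deduce the remaining statements from it.

\vskip .1cm
{\bf Convention:} Rings are unital. A \emph{valued field} is a field $k$ which is complete with respect to a non-trivial absolute value; the absolute value is extended to the algebraic closure $\bar k$. Local fields include $\R$ and $\C$.

\section{Preliminaries on linear groups}

We will use the following three standard facts.

\begin{Lemma}\label{lem:std}
\begin{itemize}
\item[(a)] {\rm(Shirshov, see \cite[\S~4.2]{Ro})} Let $B\subseteq C$ be commutative rings and $S\subseteq\Mat_d(C)$ a finite set. If all products of at most $2d$ elements of $S$ are integral over $B$, then the $B$-algebra generated by $S$ is a finitely generated $B$-module.
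\item[(b)] {\rm(Burnside)} An irreducible subgroup of $\GL_d(\C)$ whose elements have only eigenvalues of modulus $1$ is conjugate into $U(d)$.
\item[(c)] {\rm(\cite[Proposition~5.23]{AM})} Let $B\subseteq C$ be finitely generated domains and $0\ne c\in C$. There is $0\neq b\in B$ such that every homomorphism from $B$ to an algebraically closed field which does not kill $b$ extends to a homomorphism on $C$ which does not kill $c$.
\end{itemize}
\end{Lemma}

\begin{Lemma}\label{lem:spec}
Let $B\subseteq C$ be finitely generated domains, and suppose that $y\in C$ is not integral over $B$. Then there is a homomorphism $\phi$ from $C$ to a non-archimedean local field such that $\phi(B)$ is bounded and $|\phi(y)|>1$.
\end{Lemma}

\begin{proof}
Put $t=1/y$ and $D=B[t]$. Then $t$ is not a unit of $D$, so it lies in a maximal ideal $\mathfrak m$, and $D/\mathfrak m$ is finite. Let $b\in D$ be given by Lemma~\ref{lem:std}(c) for $D\subseteq C[t]$ and $c=1$. Let $\mathfrak q$ be maximal among the primes contained in $\mathfrak m$ which avoid $bt$. The Noetherian local domain $(D/\mathfrak q)_{\mathfrak m}$ becomes a field after inverting the non-unit $bt$, so it has dimension one. By the Krull--Akizuki theorem it is dominated by a discrete valuation ring with finite residue field. Completing, we get a homomorphism from $D$ to a local field $k$ with $|D|\le1$, $|t|<1$ and $b\ne0$. It extends to a homomorphism $C[t]\to\bar k$, whose image lies in a finite extension of $k$.
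\end{proof}

\begin{Lemma}\label{lem:series}
Let $G$ and $N$ be as in Theorem~\ref{thm:T}. There are normal subgroups $N=N_0\supseteq N_1\supseteq\dots\supseteq N_t=1$ of $G$ with abelian factors, and an index $u$, such that:
\begin{itemize}
\item[(a)] for $i<u$, the group $G$ acts on $N_i/N_{i+1}$ through a finite quotient;
\item[(b)] for $i\ge u$, the factor $N_i/N_{i+1}$ is centralized by $N_u$, and is $G$-isomorphic to an additive subgroup of a finite-dimensional irreducible representation of $G$ over a field.
\end{itemize}
If $R$ has positive characteristic, so do these fields. If $N$ consists of unipotent matrices, one can take $u=0$.
\end{Lemma}

\begin{proof}
We may assume that $R$ is finitely generated. By primary decomposition it then embeds in an Artinian ring, so we may instead assume that $R$ is Artinian. Let $A$ be the $R$-span of $G$, let $J$ be its Jacobson radical and $U=G\cap(1+J)$.

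Choose a composition series $(J_i)$ of $J$ as an $A$-bimodule. Each $J_i/J_{i+1}$ is killed by $J$ on both sides and is a finite-dimensional vector space over a residue field of $R$. The map $1+x\mapsto x$ identifies $(1+J_i)/(1+J_{i+1})$ with this space. The conjugation action of $G$ on it is linear, and that of $U$ is trivial. Refine the series so that its factors are irreducible representations of $G$, and intersect with $N$. This gives the part of the series below $N_u=N\cap U$.

The group $G/U$ acts faithfully on the sum of the simple $A$-modules. So it embeds in a finite product of irreducible linear groups $H$ over fields, which we may take to be algebraically closed. The identity component of the Zariski closure of the image of $N$ in $H$ is connected, solvable and normalized by $H$. By the theorems of Lie--Kolchin and Clifford it is diagonalizable. Since $H$ permutes its weight spaces, it is centralized by a finite index subgroup of $H$. Thus $N/N_u$ has a $G$-invariant abelian subgroup of finite index on which $G$ acts through a finite quotient, and (a) follows. If $N$ is unipotent, its image in each $H$ is trivial by the theorems of Kolchin and Clifford.
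\end{proof}

\section{Property $(T)$}

We refer to \cite{BHV} for background. From now on, groups whose unitary representations we consider are countable and discrete.

\begin{Definition}[see \cite{Co1}]
Let $X$ be a subset of a group $G$. The pair $(G,X)$ has \emph{relative property $(T)$} if every sequence of normalized positive definite functions on $G$ which converges to $1$ pointwise does so uniformly on $X$.
\end{Definition}

If $X$ is a subgroup, this means that every unitary representation of $G$ with almost invariant vectors has a nonzero $X$-invariant vector. A group with the Haagerup property has no infinite subset with relative property $(T)$.

If $G$ has property $(T)$, then $H^1(G,\pi)=0$ for all unitary representations $\pi$. Conversely, by a theorem of Shalom \cite[Theorem~0.2]{Sh2}, a finitely generated group without property $(T)$ has an \emph{irreducible} unitary representation with $H^1(G,\pi)\ne0$.

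For an abelian group $M$ we put $\widehat M=\Hom(M,\R/\Z)$. For $t\in\R/\Z$ we write $|t|$ for the distance from $t$ to $0$, and $e(t)=e^{2\pi it}$. Suppose that a group $\Gamma$ acts on $M$. We call a sequence $(\mu_n)$ of probability measures on $\widehat M$ \emph{almost invariant} if $\mu_n\to\delta_0$ weakly and $\|g\mu_n-\mu_n\|\to0$ for every $g\in\Gamma$.

Such sequences arise as follows. Let $M$ be an abelian normal subgroup of $G$, and let $\varphi_n\to1$ be normalized positive definite functions on $G$. Then $\varphi_n(m)=\int e(\chi(m))\,d\mu_n(\chi)$ for $m\in M$, where $(\mu_n)$ is almost invariant under $G$; see \cite{Bu,CT}.

The next lemma lifts relative property $(T)$ through central extensions. It uses the familiar passage from $\pi$ to $\pi\otimes\bar\pi$, as in \cite[\S~4]{ER}. We write $[h,x]=hxh^{-1}x^{-1}$.

\begin{Lemma}\label{lem:lift}
Let $Z$ be a central subgroup of $G$, and let $X\subseteq G$ be a set whose image has relative property $(T)$ in $G/Z$. Then for every $h\in G$ the set $\{[h,x]:x\in X\}$ has relative property $(T)$ in $G$.
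\end{Lemma}

\begin{proof}
Let $\varphi$ be a normalized positive definite function on $G$. Disintegrating over $\widehat Z$, write $\varphi=\int\varphi_\zeta\,d\nu(\zeta)$. Here $\nu$ is a probability measure, $\varphi_\zeta(g)=\langle\pi_\zeta(g)\xi_\zeta,\xi_\zeta\rangle$ with $\|\xi_\zeta\|=1$, and $\pi_\zeta(Z)$ consists of scalars. The function $\psi=\int|\varphi_\zeta|^2d\nu$ is positive definite on $G/Z$, and $\psi\ge|\varphi|^2$. Put
$$d_\zeta(g)=\min_{|\theta|=1}\|\pi_\zeta(g)\xi_\zeta-\theta\xi_\zeta\|,\qquad\text{so that}\quad d_\zeta(g)^2\le2-2|\varphi_\zeta(g)|^2.$$
Scalars cancel in a commutator, whence $\|\pi_\zeta([h,x])\xi_\zeta-\xi_\zeta\|\le2d_\zeta(h)+2d_\zeta(x)$. Squaring and integrating,
$$2-2\operatorname{Re}\varphi([h,x])\le16\,(2-\psi(h)-\psi(x)).$$
If $\varphi\to1$ pointwise, so does $\psi$, and the right-hand side tends to $0$ uniformly in $x\in X$.
\end{proof}

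\section{Extensions of Kazhdan groups}

Let $G$ be a group with a finite symmetric generating set $S\ni1$, and let $M$ be a $G$-module. A finite subset of $M$ is \emph{dissociated} if its subsets have pairwise distinct sums. For $m\in M$ let $D_r(m)$ be the largest size of a dissociated subset of $S^rm$. We say that $M$ has \emph{subexponential growth} if $D_r(m)=e^{o(r)}$ for every $m\in M$.

\begin{Lemma}\label{lem:growth}
An invariant additive subgroup $M$ of a finite-dimensional representation $K^d$ of $G$ over a field has subexponential growth.
\end{Lemma}

\begin{proof}
Let $t_1,\dots,t_l$ be the coordinates of $m$ and the matrix entries of the elements of $S$. Each coordinate of an element of $S^rm$ is a sum of $d^r$ monomials of degree $r+1$ in the $t_i$. Counting the subset sums of a dissociated set of size $D$ gives $2^D\le(Dd^r+1)^{d(r+2)^l}$. So $D$ is bounded by a polynomial in $r$.
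\end{proof}

\begin{Proposition}\label{prop:levy}
Let $M$ be an abelian normal subgroup of $G$ which has subexponential growth, and suppose that $G/M$ has property $(T)$. Then every irreducible unitary representation $\pi$ of $G$ with $H^1(G,\pi)\ne0$ is trivial on $M$.
\end{Proposition}

\begin{proof}
Suppose not, and let $b$ be a cocycle which is not a coboundary. By Mackey's theory we can realize $\pi$ on $L^2(\widehat M,\mu;\mathcal K)$, where $\mu$ is quasi-invariant and ergodic, $\mu(\{0\})=0$, and $m\in M$ acts as multiplication by $e(\chi(m))$. The action extends to all measurable functions $\xi:\widehat M\to\mathcal K$. Pointwise norms satisfy $|\pi(g)\xi|=\lambda(g)|\xi|$, where $\lambda$ is the quasi-regular representation attached to $\mu$. Note that $\lambda$ is trivial on $M$.

Since $M$ is abelian, $(\pi(m)-1)b(m')=(\pi(m')-1)b(m)$ for all $m,m'\in M$. As $\mu(\{0\})=0$, there is a measurable $\xi$ with $b(m)=\pi(m)\xi-\xi$ for all $m\in M$. The cocycle $g\mapsto b(g)-(\pi(g)\xi-\xi)$ vanishes on the normal subgroup $M$. Its values are therefore $M$-invariant, hence zero. In particular $\xi\notin L^2$.

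Put $f=|\xi|$. Then $|\lambda(g)f-f|\le|b(g)|$, so $g\mapsto\lambda(g)f-f$ is a cocycle of $G/M$ with values in $L^2(\mu)$. By property $(T)$ we have $f=f_0+f_1$ with real functions $f_0,f_1$, where $f_0$ is $\lambda$-invariant and $f_1\in L^2(\mu)$. The measure $\sigma=f_0^2\mu$ is $G$-invariant, ergodic and infinite. Since $b(m)\in L^2$,
$$I(m):=\int|\chi(m)|^2d\sigma(\chi)<\infty\qquad\text{for all } m\in M.$$
Choose $m$ and $\eps>0$ such that $E=\{\chi:|\chi(m)|>\eps\}$ has positive measure. This measure is finite.

The space $L^2(\sigma)$ has no nonzero invariant vectors. By property $(T)$ there is $c>0$ such that $\sigma(SF)\ge(1+c)\sigma(F)$ for every set $F$ of finite measure. Hence
\begin{equation}\label{eq:lower}
\sigma(S^rE)\ge(1+c)^r\sigma(E).
\end{equation}
On the other hand, let $y_1,\dots,y_D$ be a maximal dissociated subset of $S^rm$. Every element of $S^rm$ is a combination of the $y_i$ with coefficients in $\{0,\pm1\}$. So every $\chi\in S^rE$ satisfies $|\chi(y_i)|>\eps/D$ for some $i$. By invariance $I(y_i)=I(m)$, and Chebyshev's inequality gives
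$$\sigma(S^rE)\le D_r(m)^3\,\eps^{-2}I(m).$$
This contradicts \eqref{eq:lower} for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:T}]
Conditions (i) and (ii) are clearly necessary. Assume them, and take the series from Lemma~\ref{lem:series}. We show by induction on $i$ that $G/N_i$ has property $(T)$. Put $H=G/N_{i+1}$ and $M=N_i/N_{i+1}$, and suppose that $H/M$ has property $(T)$ but $H$ does not. By Shalom's theorem there are an irreducible unitary representation $(\pi,\mathcal H)$ of $H$ and a cocycle $b$ which is not a coboundary.

The module $M$ has subexponential growth: either its orbits are finite, or Lemma~\ref{lem:growth} applies. By Proposition~\ref{prop:levy}, $\pi$ is trivial on $M$. Hence $b|_M$ is an equivariant homomorphism $M\to\mathcal H$. It is nonzero because $H/M$ has property $(T)$, so $b(M)$ spans a dense subspace.

In both cases of Lemma~\ref{lem:series}, the image of $\Z H$ in $\operatorname{End}(M)$ is a quotient of a ring of $d\times d$ matrices over a field, for some $d$. So it satisfies the standard polynomial identity of degree $2d$. This multilinear identity then holds on $\pi(H)$. It therefore holds on the strong closure of the span of $\pi(H)$, which is the algebra of all bounded operators on $\mathcal H$. Thus $\dim\mathcal H\le d$, contrary to (ii).

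If $R$ has positive characteristic and $N$ is unipotent, then $M$ is a torsion group. So $b|_M=0$, and we reach a contradiction without using (ii).
\end{proof}

\section{Seminorms on modules}

Throughout this section $R$ is a finitely generated commutative ring, $M$ is a finitely generated $R$-module, and $\Gamma$ is a group acting $R$-linearly on $M$.

\begin{Definition}
A homomorphism from $R$ to a valued field $k$ is a \emph{critical point} if its image is unbounded and the following holds. There are a finite index subgroup $\Gamma_0\le\Gamma$ and a nonzero quotient $Q$ of the $k\Gamma_0$-module $M\otimes_Rk$ such that, for each $g\in\Gamma_0$, all eigenvalues of $g$ on $Q$ have the same absolute value.
\end{Definition}

\begin{Theorem}\label{thm:tech}
Let $(\mu_n)$ be an almost invariant sequence of measures on $\widehat M$.
\begin{itemize}
\item[(a)] If there are no critical points, then $\mu_n(\{0\})\to1$.
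\item[(b)] Suppose that $\Delta\in R$ satisfies $|\Delta|<1$ at every critical point. Then for all $m\in M$ and $\eps>0$,
$$\mu_n\bigl(\{\chi:\ \sup\nolimits_{j\ge0}|\chi(\Delta^jm)|>\eps\}\bigr)\to0.$$
\end{itemize}
\end{Theorem}

Fix an element $\Delta\in R$; for (a) we will take $\Delta=1$. Fix also generators $x_1,\dots,x_r$ of the ring $R$ and $m_1,\dots,m_l$ of the module $M$. Put $L=r+2$ and $x_0=L\cdot 1\in R$.

A \emph{seminorm} is a subadditive function $N:M\to[0,\infty)$ with $N(0)=0$ and $N(-m)=N(m)$. We put $\|N\|=\sum_iN(m_i)$, and $[N]=N/\|N\|$ when $\|N\|\neq0$. Consider the following conditions, required for all $m\in M$:
\begin{itemize}
\item[(E1)] $N(x_im)\le L\,N(m)$ for $0\le i\le r$;
\item[(E2)] $\sum_{i=0}^rN(x_im)\ge L\,N(m)$;
\item[(E3)] $N(\Delta m)\ge N(m)$.
\end{itemize}
Under (E1) there are constants $C_f$ and $C_m$, independent of $N$, with
$$N(fm)\le C_fN(m),\qquad N(m)\le C_m\|N\|\qquad(f\in R,\ m\in M).$$
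We take $C_f\geq1$. So the set $X_0$ of seminorms with (E1) and $\|N\|=1$ is a compact convex subset of $\R^M$. Let $\mathcal E$ be the closed convex cone of seminorms satisfying (E1)--(E3), and $X=\mathcal E\cap X_0$.

The formulas $gN=N\circ g^{-1}$ and $(T_fN)(m)=N(fm)$ define linear operators which preserve each of the three conditions. The $T_f$ commute with each other and with $\Gamma$. For each $g\in\Gamma$ there is $C_g\ge1$ such that $C_g^{-1}\|N\|\le\|gN\|\le C_g\|N\|$ under (E1). The group $\Gamma$ acts continuously on $X_0$ and on $X$ by $N\mapsto[gN]$.

\subsection{From characters to seminorms}
For $\chi\in\widehat M$ put
$$N_\chi(m)=\sup_{\alpha}\ L^{-|\alpha|}\,|\chi(x^\alpha m)|,$$
where $x^\alpha$ runs over the monomials in $x_1,\dots,x_r$ and $|\alpha|$ is the degree. This is a seminorm satisfying (E1). It depends continuously and equivariantly on $\chi$, and vanishes only for $\chi=0$. Moreover,
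\begin{equation}\label{eq:expand}
N_\chi(m)\le\frac1{2L}\quad\Longrightarrow\quad\max_{0\le i\le r}N_\chi(x_im)=L\,N_\chi(m).
\end{equation}
Indeed, the supremum defining $N_\chi(m)$ is attained at some $\alpha$. If $\alpha_i>0$ for some $i$, that $i$ works. If $\alpha=0$, then $|\chi(Lm)|=L|\chi(m)|$, and $i=0$ works.

Note that $T_fN_\chi=N_{\chi\circ f}$. We write $a_j=a_j(\chi)=\|T_\Delta^jN_\chi\|$.

\begin{Lemma}\label{lem:first}
Let $(\mu_n)$ be almost invariant. Suppose there is $\delta>0$ such that
$$\limsup_n\ \mu_n\Bigl(\Bigl\{\chi:\sum_{j\ge0}a_j>Ca_0\Bigr\}\Bigr)>\delta\qquad\text{for every }C>0.$$
Then there is a $\Gamma$-invariant probability measure on $X$.
\end{Lemma}

\begin{proof}
We will replace $N_\chi$ by a weighted partial sum of the seminorms $T_\Delta^jN_\chi$, stopped at a random time whose law barely changes under $\Gamma$.

Let $0<s<1$ and $K=2/\bigl(s(1-e^{-s^2})\bigr)$. For $\chi\ne0$ and $J\ge0$ put
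$$W_J=Ka_0^s+\sum_{j<J}a_j^s,\qquad p_J(\chi)=\frac{W_0}{W_J}-\frac{W_0}{W_{J+1}}=\frac{W_0\,a_J^s}{W_JW_{J+1}},$$
$$N_{\chi,J}=\sum_{j\le J}e^{sj}\,T_\Delta^jN_\chi.$$
Then $\sum_Jp_J\le1$. If $\sum_ja_j>K^{1/s}a_0$, then $\sum_ja_j^s>Ka_0^s$, and so $\sum_Jp_J\ge1/2$.

We have $a_0\to0$ in $\mu_n$-probability. So we can choose $n=n(s)>1/s$ such that the event $\sum_ja_j>K^{1/s}a_0$ has $\mu_n$-measure at least $\delta$, while the event $C_\Delta(K/s)^{1/s}a_0>s$ has measure at most $s$. Let $\tilde\nu_s$ be the measure $p_J(\chi)\,d\mu_n(\chi)$ on pairs $(\chi,J)$, and let $\nu_s$ be its image in $X_0$ under $(\chi,J)\mapsto[N_{\chi,J}]$. Its mass lies between $\delta/2$ and $1$.

We have $N_{g\chi,J}=gN_{\chi,J}$, and replacing $\chi$ by $g\chi$ changes $p_J$ by a factor of at most $C_g^{4s}$. Hence $\|g\nu_s-\nu_s\|\to0$ as $s\to0$. Any weak limit point $\nu$ of $(\nu_s)$ is thus a nonzero invariant measure on $X_0$. It remains to show that $\nu$ is carried by $X$.

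By telescoping, each of the two events $W_{J+1}\le(1+s)W_0$ and $W_J\ge W_0/s$ has $\tilde\nu_s$-measure at most $s$. Discard them, together with the event $C_\Delta(K/s)^{1/s}a_0>s$, and let $(\chi,J)$ be one of the remaining pairs.

Since $W_J<W_0/s$ and $a_{j+1}\le C_\Delta a_j$, we have $a_j\le s$ for all $j\le J$. By \eqref{eq:expand}, $N_{\chi,J}$ satisfies (E2) at a given $m$ as soon as $s\le1/(2LC_m)$.

Since $W_{J+1}>(1+s)W_0$ and $e^{sj}a_j\le\|N_{\chi,J}\|$ for $j\le J$,
$$sKa_0^s<\sum_{j\le J}a_j^s\le\frac{\|N_{\chi,J}\|^s}{1-e^{-s^2}},\qquad\text{so that}\quad a_0<2^{-1/s}\|N_{\chi,J}\|.$$
Also $T_\Delta N_{\chi,J}\ge e^{-s}(N_{\chi,J}-N_\chi)$. So $[N_{\chi,J}]$ satisfies (E3) at a given $m$ up to an error which tends to $0$ with $s$. Therefore $\nu$-almost every seminorm satisfies (E2) and (E3).
\end{proof}

\subsection{From seminorms to absolute values}
Call $N\in X$ \emph{homogeneous} if $T_fN$ is a multiple of $N$ for every $f\in R$. In this case we write $N(fm)=|f|_N\,N(m)$, where $|f|_N=\|T_fN\|$. The homogeneous seminorms form a closed $\Gamma$-invariant subset $Y$ of $X$.

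\begin{Lemma}\label{lem:CD}
If $X$ carries a $\Gamma$-invariant probability measure, then so does $Y$.
\end{Lemma}

\begin{proof}
Let $\mathcal S$ be the commutative semigroup generated by the operators $1+T_f$, $f\in R$. It acts continuously on $X$ by $N\mapsto[\Phi N]$, commuting with $\Gamma$. By the Markov--Kakutani theorem there is a probability measure $\nu$ on $X$ which is invariant under both $\Gamma$ and $\mathcal S$. We will show that $\nu(Y)=1$.

Since $\|\Phi N\|\ge\|N\|$, each $\Phi\in\mathcal S$ is a proper map of $\mathcal E$ to itself. So $\mathcal E_\infty=\bigcap_{\Phi\in\mathcal S}\Phi\mathcal E$ is a closed convex cone, and it is preserved by every $T_f$. The measure $\nu$ is carried by $X_\infty=X\cap\mathcal E_\infty$. Moreover $\Phi\mathcal E_\infty=\mathcal E_\infty$ for all $\Phi\in\mathcal S$. Indeed, for $N\in\mathcal E_\infty$ the sets $\Phi^{-1}(N)\cap\Psi\mathcal E$, $\Psi\in\mathcal S$, are compact and have the finite intersection property.

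Let $N$ be an extreme point of $X_\infty$ and $f\in R$. We can write $N=N'+T_fN'$ with both summands in $\mathcal E_\infty$. By extremality $N'$ is a nonzero multiple of $N$, so $T_fN$ is a multiple of $N$. Thus all extreme points of $X_\infty$ lie in $Y$. By the Krein--Milman theorem, every $N\in X_\infty$ is the barycenter of a probability measure $\tau_N$ on $Y$.

Fix $f\in R$ and put $\Phi=1+T_f$. For $N\in X_\infty$,
$$\|\Phi^2N\|-\|\Phi N\|^2=\int|f|_y^2\,d\tau_N(y)-\Bigl(\int|f|_y\,d\tau_N(y)\Bigr)^2\ge0.$$
On the other hand, $\|\Phi^2N\|=\|\Phi N\|\cdot\|\Phi[\Phi N]\|$, so the invariance of $\nu$ gives
$$\int\log\|\Phi^2N\|\,d\nu=2\int\log\|\Phi N\|\,d\nu.$$
Hence for $\nu$-almost every $N$ the function $y\mapsto|f|_y$ is $\tau_N$-almost everywhere constant, and then $T_fN$ is a multiple of $N$. Since $R$ is countable, $\nu(Y)=1$.
\end{proof}

The last step is a version of Furstenberg's lemma \cite{Fu} which does not require local compactness.

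\begin{Lemma}\label{lem:furst}
If $Y$ carries a $\Gamma$-invariant probability measure, then there is a critical point at which $|\Delta|\ge1$.
\end{Lemma}

\begin{proof}
Let $\nu$ be an ergodic invariant probability measure on $Y$. For each $f\in R$ the function $N\mapsto|f|_N$ is $\Gamma$-invariant, so it is almost everywhere equal to a constant $|f|$. The function $|\cdot|$ is multiplicative and subadditive. By (E3), $|\Delta|\ge1$. By (E2), $\sum_{i=0}^r|x_i|\ge r+2$, so $|x_i|>1$ for some $i$. Let $\mathfrak p=\{f:|f|=0\}$, and let $k$ be the completion of the fraction field of $R/\mathfrak p$. Then the image of $R$ in $k$ is unbounded.

Let $Y'$ be the compact set of $N\in Y$ with $|\cdot|_N=|\cdot|$. Put $V=M\otimes_Rk$ and fix a norm on it. By homogeneity and continuity, each $N\in Y'$ extends to a seminorm on the $k$-vector space $V$. We have $N(v)\le C\|v\|$ with $C$ independent of $N$, so $N(v)$ is a continuous function of $N$.

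For a subspace $W\subseteq V$ let $Y_W=\{N\in Y':N|_W=0\}$. Then $Y_W\cap Y_{W'}=Y_{W+W'}$ and $Y_V=\emptyset$. Choose $W$ of maximal dimension with $\nu(Y_W)>0$. The sets $Y_{W'}$, with $W'$ in the $\Gamma$-orbit of $W$, have equal measure and null intersections. So the stabilizer $\Gamma_0$ of $W$ has finite index. Put $Q=V/W\neq0$.

Let $g\in\Gamma_0$. Write $Q=\bigoplus Q_\lambda$, where all eigenvalues of $g$ on $Q_\lambda$ have absolute value $\lambda$. This decomposition is defined over $k$ because $k$ is complete. Suppose that there are two nonzero summands $Q_\lambda$ and $Q_{\lambda'}$, with $\lambda>\lambda'$. Let $N\in Y_W$ and $u\in Q_\lambda$ satisfy $N(u)>0$. From $N(u)=(g^{-n}N)(g^{-n}u)$ we get $\|g^{-n}N\|\ge\lambda^{n-o(n)}$. For $v\in Q_{\lambda'}$ we have $(g^{-n}N)(v)\le\lambda'^{\,n+o(n)}$. Hence $[g^{-n}N](v)\to0$.

By Poincar\'e recurrence, almost every $N\in Y_W$ therefore vanishes on $Q_\lambda$ or on $Q_{\lambda'}$. This contradicts the maximality of $W$. So $R\to k$ is a critical point.
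\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
Suppose that $|\Delta|<1$ at every critical point. By Lemmas~\ref{lem:first}, \ref{lem:CD} and \ref{lem:furst},
$$\lim_{C\to\infty}\ \limsup_n\ \mu_n\Bigl(\Bigl\{\chi:\sum_ja_j>Ca_0\Bigr\}\Bigr)=0.$$
If $\Delta=1$, the set in question is $\widehat M\setminus\{0\}$, which gives (a). Part (b) follows since $|\chi(\Delta^jm)|\le C_ma_j$ and $a_0\to0$ in probability.
\end{proof}

\section{Proofs of the remaining results}

\subsection{The local-global principle}

\begin{proof}[Proof of Theorem~\ref{thm:rel}]
Let (c) be the condition that there are no critical points. Theorem~\ref{thm:tech}(a) shows that (c) implies (a).

(a)$\Rightarrow$(b). Suppose that (b) fails for $R\to k$, and let $\nu$ be an invariant measure on the projective space. On $\Omega=\Hom_R(M,k)\setminus\{0\}$ define a $\Gamma$-invariant measure by integrating the Haar measures of the $k^\times$-orbits against $\nu$. Fix a non-trivial character $\psi:k\to\R/\Z$. Letting $m\in M$ act by the function $f\mapsto e(\psi(f(m)))$, we get a unitary representation of $\Gamma\ltimes M$ on $L^2(\Omega)$. The normalized indicator functions of the sets $\{f:e^{-2n}\le\|f\|\le e^{-n}\}$ are almost invariant.

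For $f\in\Omega$ the set $f(M)$ is a nonzero $R$-submodule of $k$, hence unbounded. So the closed subgroup $\{t\in k:\psi(tf(M))=0\}$ is not open, and therefore has Haar measure zero. It follows that $L^2(\Omega)$ has no nonzero $M$-invariant vectors, and (a) fails.

(b)$\Rightarrow$(c). Let $R\to k$ be a critical point, with $\Gamma_0$ and $Q$ as in the definition. Put $U=Q^*\subseteq\Hom_R(M,k)$. It suffices to find a local field $k'$, a homomorphism $R\to k'$ with unbounded image, and a nonzero $\Gamma_0$-invariant subspace $U'\subseteq\Hom_R(M,k')$ such that $\Gamma_0$ has relatively compact image in $\operatorname{PGL}(U')$. Indeed, $\Gamma_0$ then preserves a probability measure on the projective space of $U'$, and we can average it over $\Gamma/\Gamma_0$.

If $k$ is archimedean, take $k'=\C$ and let $U'$ be an irreducible subrepresentation of $U\otimes_k\C$. Apply Lemma~\ref{lem:std}(b) to the group of scalar multiples of elements of $\Gamma_0$ which have determinant $1$ on $U'$.

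Now let $k$ be non-archimedean. Choose a basis $f_1,\dots,f_d$ of $U$ and a finite symmetric generating set $S$ of $\Gamma_0$. Let $C\subseteq k$ be the ring generated by
\begin{itemize}
\item the image of $R$ and the elements $f_i(m_j)$,
\item the inverse of a nonzero $d\times d$ minor of the matrix $(f_i(m_j))$,
\item the matrix entries of the elements of $S$ acting on $U$.
\end{itemize}
Let $B\subseteq C$ be generated by the coefficients of the characteristic polynomials of the operators $\Ad g$ on $\operatorname{End}(U)$, for $g$ of word length at most $2d^2$. Their eigenvalues have absolute value $1$, so $|B|\le1$. Hence an element $y$ of the image of $R$ with $|y|>1$ is not integral over $B$.

Let $\phi:C\to k'$ be given by Lemma~\ref{lem:spec}, and let $U'$ be the span of the maps $\phi\circ f_i$. It is $d$-dimensional and $\Gamma_0$-invariant, and the image of $R$ in $k'$ is unbounded. By Lemma~\ref{lem:std}(a), $\Ad\Gamma_0$ lies in a finitely generated $B$-submodule of $\Mat_{d^2}(C)$. So its image under $\phi$ is bounded, as required.
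\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:chev}]
The semidirect product maps onto the abelian group $V_{\mathbb G}\otimes R$, and so does its subgroup $V_R$. Hence finiteness is necessary.

Conversely, let $T\ni1$ be a finite generating set of $R$, and let $\Gamma$ be generated by all $x_\alpha(t)$ with $t\in T$. Suppose that there is a critical point $R\to k$ for $\Gamma$, with $\Gamma_0$ and $Q$ as in the definition. Let $H\le\SL_2(k)$ be generated by the matrices $E_{12}(t)$ and $E_{21}(t)$, $t\in T$.

The group $H$ contains an element $h$ with an eigenvalue $\lambda$ such that $|\lambda|>1$. Indeed, take $h=E_{12}(t)E_{21}(1)$, with $t=1$ if $k$ is archimedean and with $|t|>1$ otherwise. Moreover, $H$ is irreducible and contains a unipotent subgroup of order at least $3$. So it preserves no point and no pair of points of the projective line. Being infinite, it is Zariski dense in $\SL_2$, and so are its finite index subgroups.

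It follows that $Q$ is a quotient module for the copy of $\SL_2$ attached to each root $\alpha$. The eigenvalues of $h$ on $Q$ are the $\lambda^j$, where $j$ runs over the weights, and the set of weights is symmetric. Since some power of $h$ acts as an element of $\Gamma_0$, all weights are zero. So all $e_\alpha^{(j)}$ with $j\ge1$ vanish on $Q$, and $V_{\mathbb G}\otimes k\ne0$. Then $V_{\mathbb G}\otimes R$ maps onto a nonzero $R$-submodule of $k$, so it is infinite.

Thus if $V_{\mathbb G}\otimes R$ is finite, there are no critical points, and Theorem~\ref{thm:tech}(a) applies.
\end{proof}

\subsection{Infinite subsets with relative property $(T)$}
To use Theorem~\ref{thm:tech}(b) we need a commutative ring of scalars and an element $\Delta$ which is small at all critical points. The ring comes from Razmyslov's observation that Capelli polynomials absorb traces. The element comes from the following theorem of Thom \cite[Corollary~3.3]{Th}: for all $d$ and $\eps>0$ there is a non-trivial word $w\in F_2$ such that $\|w(u,v)-1\|\le\eps$ for all $u,v\in U(d)$.

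\begin{Lemma}\label{lem:trace}
Let $K$ be an algebraically closed field. Let $\Gamma\le\SL_d(K)$ be a finitely generated group which contains $F_2$ and all of whose finite index subgroups are irreducible. Let $A\subseteq\Mat_d(K)$ be the additive span of $\Gamma$. There are a finitely generated subring $R\subseteq K$ and nonzero elements $c,\Delta\in R$ such that:
\begin{itemize}
\item[(a)] $M=RA$ is a finitely generated $R$-module and $cM\subseteq A$;
\item[(b)] $\Delta$ is not a root of unity;
\item[(c)] $|\Delta|<1$ at every critical point for the action of $\Gamma$ on $M$ by left multiplication.
\end{itemize}
\end{Lemma}

\begin{proof}
Take $w$ as in Thom's theorem with $\eps=1/(2d^2)$, and let $h\ne1$ be a value of $w$ in $\Gamma$. Since $\Gamma$ spans $\Mat_d(K)$, there is $g_0\in\Gamma$ with $\tr((h-1)g_0)\ne0$. Let $L_g$ denote left multiplication by $g$ on $\Mat_d(K)$; it has the same eigenvalues as $g$. Let $R_0$ be the ring generated by the coefficients of the characteristic polynomials of the $L_g$, where $g$ is $g_0$, or $hg_0$, or has word length at most $2d$. By Lemma~\ref{lem:std}(a), $M=R_0A$ is a finitely generated $R_0$-module. Let $R$ be the ring of scalar matrices in $M$. It is finite over $R_0$, and $M=RA$.

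Put $q=d^2$ and consider the Capelli polynomial
$$P(a_1,\dots,a_q;b_0,\dots,b_q)=\sum_{\sigma\in S_q}\operatorname{sgn}(\sigma)\,b_0a_{\sigma(1)}b_1\cdots a_{\sigma(q)}b_q.$$
It is multilinear and does not vanish on $\Mat_d(K)$. So its values on $A$ span a nonzero ideal $I$ of $A$. Since $P$ is alternating in the $a_i$,
$$P((t+g)a_1,\dots,(t+g)a_q;b)=\det(t+L_g)\,P(a_1,\dots,a_q;b).$$
Comparing coefficients of powers of $t$ gives $R_0I\subseteq I$. So $I$ is an ideal of $M$.

Let $K_0$ be the fraction field of $R_0$. The finite-dimensional $K_0$-algebra $K_0M$ spans $\Mat_d(K)$, so it is prime, hence simple. Therefore $I$ contains a nonzero element $c\in R_0$, which proves (a). The center of $K_0M$ is the fraction field of $R$, and $K_0M$ has dimension $d^2$ over it. So there is $0\ne\delta\in R$ such that $\delta M$ lies in an $R$-submodule of $M$ with $d^2$ generators.

Let $C\subseteq K$ be the finitely generated ring generated by $R$ and the matrix entries of $\Gamma$. There are finitely many subgroups of index at most $d$ in $\Gamma$. In each of them choose a basis of $\Mat_d(K)$, and let $\delta'\in C$ be the product of the determinants of these bases with respect to the matrix units. Let $\Delta_0\in R$ be given by Lemma~\ref{lem:std}(c) for the element $\delta\delta'\in C$.

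We may replace $\Delta_0$ by any nonzero multiple. As $\Gamma$ is infinite, $R$ is an infinite finitely generated ring, so it is not a field. Since $R$ is integral over $R_0$, we may therefore assume that $\Delta_0$ lies in $R_0$ and is not a unit of $R$.

Consider a critical point $R\to k$ at which $\Delta_0\ne0$. It extends to a homomorphism $C\to\bar k$ which does not kill $\delta\delta'$. This gives a representation $\rho:\Gamma\to\SL_d(\bar k)$ in which every subgroup of index at most $d$ is irreducible. The map $M\otimes_R\bar k\to\Mat_d(\bar k)$ is onto, so it is an isomorphism by the choice of $\delta$. Thus $M\otimes_R\bar k$ is a sum of copies of $\rho$.

We may assume that the subgroup $\Gamma_0$ in the definition of a critical point is normal. The stabilizer of an isotypic component of $\rho|_{\Gamma_0}$ has index at most $d$, so there is only one such component. Hence each $g\in\Gamma_0$ has the same set of eigenvalues in $\rho$ as on $Q$. As $\det\rho(g)=1$, these all have absolute value $1$. Taking powers, the same holds for all $g\in\Gamma$.

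If $k$ were non-archimedean, we would get $|R_0|\le1$ and hence $|R|\le1$, whereas the image of $R$ is unbounded. So $k$ is archimedean, and $K$ has characteristic zero. In particular, in positive characteristic $\Delta_0$ vanishes at all critical points, and we take $\Delta=\Delta_0$.

In characteristic zero, use the usual absolute value on $\bar k=\C$. By Lemma~\ref{lem:std}(b), $\rho(\Gamma)$ is conjugate into $U(d)$. So the generators of $R_0$ are bounded independently of the critical point, and $|\Delta_0|<2^t$ for a fixed integer $t\geq1$. The nonzero element
$$\Delta_1=\tr L_{hg_0}-\tr L_{g_0}=d\,\tr((h-1)g_0)\in R_0$$
satisfies $|\Delta_1|\le d^2\eps=1/2$. We take $\Delta=\Delta_0\Delta_1^t$.

In both cases (c) holds, and (b) holds because $\Delta$ is not a unit of $R$.
\end{proof}

\begin{Proposition}\label{prop:irr}
Let $P\ne0$ be an abelian normal subgroup of a group $H$. Suppose that $P$ is $H$-isomorphic to an additive subgroup of a finite-dimensional irreducible representation $V$ of $H$ over a field, and that the image of $H$ in $\GL(V)$ contains $F_2$. Let $H_1\supseteq P$ be a normal subgroup of $H$ such that $H/H_1$ is virtually solvable. Then $P$ has an infinite subset $X$ such that $(H_1,X)$ has relative property $(T)$.
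\end{Proposition}

\begin{proof}
Let $K$ be the algebraic closure of the field. A \emph{triple} $(\Gamma,P',W)$ will consist of a subgroup $\Gamma\le H$, a finite-dimensional irreducible representation $W$ of $\Gamma$ over $K$ whose image contains $F_2$, and a nonzero $\Gamma$-invariant subgroup $P'\subseteq P$ with an equivariant additive embedding in $W$. The space $V$ embeds in every irreducible quotient $W$ of $V\otimes K$, so there is a triple $(H,P,W)$.

Let $(\Gamma,P',W)$ be a triple, and let $\Gamma'$ be a normal subgroup of $\Gamma$ with virtually solvable quotient. We claim that there is a triple $(\Gamma',P'',W')$ with $W'\subseteq W$. By Clifford's theorem $W=\bigoplus W_i$, where the $W_i$ are irreducible for $\Gamma'$ and the images of $\Gamma'$ in the groups $\GL(W_i)$ are isomorphic. The class of groups not containing $F_2$ is closed under extensions, so all these images contain $F_2$. Choose a minimal set $\Lambda$ of indices such that $P''=P'\cap\bigoplus_{i\in\Lambda}W_i$ is nonzero. Then $P''$ projects injectively to $W_i$ for each $i\in\Lambda$, which proves the claim.

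In particular there are triples with $\Gamma\le H_1$. Choose one of them with $\dim W$ minimal. By the claim, $[\Gamma,\Gamma]$ is irreducible on $W$ and its image contains $F_2$. Replacing $\Gamma$ by a suitable finitely generated subgroup of $[\Gamma,\Gamma]$, we may assume that $\Gamma$ is finitely generated and acts with determinant $1$. By the claim again, all its finite index subgroups are irreducible.

Apply Lemma~\ref{lem:trace} to the image of $\Gamma$ in $\SL(W)$, and fix $0\ne v\in P'$. The map $\theta(m)=cmv$ is a $\Gamma$-equivariant homomorphism $M\to P'$. The set
$$X=\{\theta(\Delta^j):j\ge0\}=\{c\Delta^jv:j\geq0\}$$
is infinite. Let $\varphi_n\to1$ be normalized positive definite functions on $H_1$, and let $\mu_n$ be the corresponding measures on $\widehat P$. Their images in $\widehat M$ under $\chi\mapsto\chi\circ\theta$ are almost invariant under $\Gamma$. By Theorem~\ref{thm:tech}(b), $\sup_{x\in X}|\chi(x)|\to0$ in $\mu_n$-probability. Hence $\varphi_n\to1$ uniformly on $X$.
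\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Take the series $(N_i)$ from Lemma~\ref{lem:series}. Suppose first that $G$ acts on every factor through a virtually solvable group. The subgroup which centralizes all factors induces a nilpotent group of automorphisms of $N$, by Kaloujnine's theorem. So $G/C_G(N)$ is virtually solvable.

Otherwise let $i$ be the largest index for which the image of $G$ in the automorphism group of $P=N_i/N_{i+1}$ is not virtually solvable. Then $i\ge u$, so $P$ embeds in an irreducible representation $V$. By the Tits alternative \cite{Ti}, the image of $G$ in $\GL(V)$ contains $F_2$. Let $G_1$ be the subgroup of $G$ which centralizes $N_j/N_{j+1}$ for all $j>i$. It is normal and contains $N_i$, and $G/G_1$ is virtually solvable.

We construct sets $X_j\subseteq N_i$, for $i<j\le t$, such that $X_j$ has infinite image $\bar X_j$ in $P$ and the image of $X_j$ has relative property $(T)$ in $G_1/N_j$. The set $X_{i+1}$ is provided by Proposition~\ref{prop:irr}, applied to $H=G/N_{i+1}$ and $H_1=G_1/N_{i+1}$.

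Suppose that $X_j$ has been constructed and $j<t$. The normal subgroup $G_1$ acts non-trivially on the irreducible space $V$, so it fixes no nonzero vector. Hence there is a finite set of elements $h\in G_1$ such that the operators $h-1$ have no common kernel in $V$. For one of them the set $(h-1)\bar X_j$ is infinite. Put $X_{j+1}=\{[h,x]:x\in X_j\}$. Its image in $P$ is $(h-1)\bar X_j$. Since $N_j/N_{j+1}$ is central in $G_1/N_{j+1}$, Lemma~\ref{lem:lift} shows that the image of $X_{j+1}$ has relative property $(T)$ in $G_1/N_{j+1}$.

The final set $X_t\subseteq N$ is infinite and has relative property $(T)$ in $G_1$, hence in $G$.
\end{proof}

\end{document}
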